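\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\diam}{\operatorname{diam}}

\title[An elliptic proof of the curvature bound]{An elliptic proof of the curvature bound\\ for the $L_p$ Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Kim and Lee used anisotropic Gauss curvature flows to prove that, for $p\le 2-n$, every solution of the $L_p$ Minkowski problem in $\R^{n+1}$ with a smooth positive density is a $C^{1,1}$ hypersurface with controlled principal curvatures. We give a short proof without flows. The square of the support function $u$ solves a Monge--Amp\`ere equation in $\R^{n+1}$, and one application of the maximum principle to this equation bounds $uD^2u$. The theorem follows, with an explicit dependence on the diameter.
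\end{abstract}

\maketitle

\section{Introduction}

The Minkowski problem is to reconstruct a convex body $\Omega\subset\R^{n+1}$ from its surface area measure $S(\Omega,\cdot)$. Its existence theory goes back to Minkowski \cite{Min03}, and its regularity theory is due, among others, to Pogorelov \cite{Pog78}, Cheng--Yau \cite{CY76} and Caffarelli \cite{Caf90a,Caf90b}.

\bigskip

In Lutwak's $L_p$ version of the problem \cite{Lut93}, one prescribes instead the measure $u^{1-p}\,\mathrm{d}S(\Omega,\cdot)$, where $u$ is the support function of $\Omega$. When the prescribed measure has a density $f$, the corresponding equation is
\begin{equation}\label{eq:MA}
\det(\nabla^2_{\bS^n}u+uI)=fu^{p-1}\quad\text{on }\bS^n.
\end{equation}
Let $\Omega$ be a convex body containing the origin, possibly as a boundary point. We call $\Sigma=\partial\Omega$ a \emph{generalized solution} of \eqref{eq:MA} if
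\begin{equation}\label{eq:weak}
u^{1-p}\,\mathrm{d}S(\Omega,\cdot)=f\,\mathrm{d}\sigma
\end{equation}
as Borel measures on $\bS^n$, where $\sigma$ is the spherical Lebesgue measure.

\bigskip

Suppose that $f$ is smooth and positive. If the origin is interior to $\Omega$, then $\Sigma$ is smooth by Caffarelli's theory. This is always the case for $p\le 1-n$; see Chou--Wang \cite{CW06} and \cite[Theorem 1.1]{BBC20}. For $1-n<p<1$ the origin can lie on $\Sigma$, and then the right-hand side of \eqref{eq:MA} is unbounded. Bianchi--B\"or\"oczky--Colesanti \cite{BBC20} showed that $\Sigma$ is nevertheless $C^1$ when $p<3-n$. Choi--Kim--Lee \cite{CKL} then found the exact range of $p<1$ in which the curvature is bounded. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CKL}}]\label{thm:main}
Let $p\le 2-n$, let $f\in C^\infty(\bS^n)$ be positive, and let $\Sigma$ be a generalized solution of \eqref{eq:MA}. Then $\Sigma$ is a $C^{1,1}$ hypersurface, and its principal curvatures satisfy
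\begin{equation}\label{eq:bound}
0\le\lambda_i\le \frac{C\,(\diam\Sigma)^{n-p}}{\min_{\bS^n}f},
\end{equation}
where $C$ depends only on $n$, $p$ and $\|\log f\|_{C^2(\bS^n)}$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The norm $\|\log f\|_{C^2}$ is controlled by $\|f\|_{C^2}$ and $\min f$. Hence \eqref{eq:bound} contains the bound stated in \cite{CKL}, where the dependence on the diameter is not made explicit.
\item The examples of \cite[Theorem 1.2]{CKL} show that the conclusion fails for $2-n<p<1$. We do not reprove these examples, nor the estimate for the flow in \cite[Theorem 1.4]{CKL}.
\item If $n=p=1$, then \eqref{eq:MA} is the linear equation $u''+u=f$. The radius of curvature equals $f$, and the theorem is immediate. In all other cases $p<1$, which we assume from now on.
\end{enumerate}
\end{remark}

\bigskip

We extend $u$ to $\R^{n+1}$ as a $1$-homogeneous function. Theorem \ref{thm:main} will be deduced from the following estimate, which is valid for every $p<1$.

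\begin{theorem}\label{thm:radius}
Let $p<1$, let $f\in C^\infty(\bS^n)$ be positive, and let $\Sigma$ be a generalized solution of \eqref{eq:MA}. Then
\[
u\,D^2u\le C_0(\diam\Sigma)^2 I\quad\text{in }\{u>0\},
\]
where $C_0$ depends only on $n$, $p$ and $\|\log f\|_{C^2(\bS^n)}$.
\end{theorem}

The proof in \cite{CKL} regards $\Sigma$ as a self-similar solution of the flow with speed $(fK)^\alpha$, where $K$ is the Gauss curvature and $\alpha=1/(1-p)$. Its core is a bound for $K^\alpha/\lambda_{\min}$ along smooth flows, obtained by differentiating the smallest principal curvature and balancing the resulting third order terms. To transfer this bound to $\Sigma$, one needs Andrews' theory of smooth and viscosity solutions of the flow and his Gauss curvature estimate \cite{And00}, an inradius estimate, and a proof that generalized solutions generate viscosity solutions. The last step uses Caffarelli's interior regularity where $u>0$.

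Of these ingredients we keep only Caffarelli's interior regularity, which we use qualitatively. We write the equation for $u^2/2$ in the Euclidean coordinates of $\R^{n+1}$ and apply the maximum principle to
\[
u\,u_{ee}+(2-p)u_e^2
\]
for a \emph{fixed} vector $e$. No eigenvalue is differentiated and no covariant derivatives are commuted. The only term containing third derivatives is a square, which we discard. To stay away from the singular set $\{u=0\}$, we first add a small linear function to $u$.

\bigskip

Several of these ideas have precedents. On a self-similar solution, the quantity estimated in \cite{CKL} is comparable to $u/\lambda_{\min}$. Thus Theorem \ref{thm:radius} is the stationary form of that estimate, and the passage from it to a bound for $\lambda_{\max}$ is also taken from \cite{CKL}. Combinations of $K^\alpha/\lambda_{\min}$ with the squared length of the position vector were used by Choi--Daskalopoulos \cite{CD16} and Brendle--Choi--Daskalopoulos \cite{BCD17} to classify self-similar solutions. Adding a gradient term to a second derivative and cutting off with an affine function are devices of Pogorelov \cite{Pog78}. For a recent estimate with such a gradient term, which relies on a positive lower bound for $u$, see \cite[Lemma 3.4]{LL26}. Finally, Brickell \cite{Bri65} applied the maximum principle to the second derivatives of $u^2/2$ when $\det D^2(u^2/2)$ is constant, which is the case of $p=-n-1$ and constant $f$. The Hessian of a squared norm also appears in the work of Ivaki--Milman \cite{IM24} on uniqueness for \eqref{eq:MA}.

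\bigskip

Section \ref{sec:prelim} fixes notation and recalls why $u$ is smooth where it is positive. In Section \ref{sec:lin} we derive the equation for the squared support function and differentiate it. Theorem \ref{thm:radius} is proved in Section \ref{sec:radius}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Throughout, $p<1$, the function $f$ is smooth and positive, and $\Sigma=\partial\Omega$ satisfies \eqref{eq:weak}. For $x\in\R^{n+1}$ we write
\[
u(x)=\max_{X\in\Omega}\inn{X}{x},\qquad U=\{u>0\},\qquad R=\diam\Sigma .
\]
Since $0\in\Omega$, every $X\in\Omega$ has $|X|\le R$. Hence $0\le u(x)\le R|x|$, and $|Du|\le R$ wherever $Du$ exists. For $x\ne0$ we put
\[
g(x)=\log f(x/|x|)-(n+1+p)\log|x|.
\]
Subscripts on $u$, $g$ and similar functions denote Euclidean derivatives in $\R^{n+1}$, and repeated indices $i,j,k,l$ are summed from $1$ to $n+1$. The letter $C$ denotes positive constants depending only on $n$, $p$ and $\|\log f\|_{C^2(\bS^n)}$. In particular, $|Dg|+|D^2g|\le C$ on $\bS^n$.

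\subsection{\texorpdfstring{$L_p$}{Lp} Minkowski problem}
For $z\in\bS^n$, consider the convex function $w^z(y)=u(z+y)$ on $z^\perp$. Under radial projection, \eqref{eq:weak} becomes
\begin{equation}\label{eq:chart}
\det D^2w^z(y)=e^{g(z+y)}\,w^z(y)^{p-1}\quad\text{in }\{w^z>0\},
\end{equation}
in the sense of Aleksandrov; see \cite[Lemma 3.1]{BBC20}. We use the following standard theorem, for which \cite[Chapter 4]{Fig17} is a textbook reference.

\begin{thmx}[Caffarelli \cite{Caf90a,Caf90b}]\label{thm:Caf}
Let $w$ be a convex Aleksandrov solution of $\det D^2w=\psi$ in an open ball $B\subset\R^n$, where $\psi$ is bounded between two positive constants.
\begin{enumerate}[\normalfont(i)]
\item If $\ell\le w$ is affine and $\{w=\ell\}$ contains more than one point, then $\{w=\ell\}$ has no extreme point in $B$.
\item If $w$ is strictly convex and $\psi\in C^\gamma(B)$ with $0<\gamma<1$, then $w\in C^{2,\gamma}_{\mathrm{loc}}(B)$.
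\end{enumerate}
\end{thmx}

The next lemma is essentially contained in \cite[Theorem 1.1]{BBC20}. We include the deduction from Theorem \ref{thm:Caf} for completeness.

\begin{lemma}\label{lem:smooth}
The complement of $U$ has Lebesgue measure zero, and $u\in C^\infty(U)$. At each $z\in U\cap\bS^n$ we have $D^2u(z)z=0$, and the eigenvalues $r_1,\dots,r_n$ of $D^2u(z)$ on $z^\perp$ are positive and satisfy
\begin{equation}\label{eq:radii}
r_1\cdots r_n=fu^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $p<1$, the left-hand side of \eqref{eq:weak} gives no mass to $\bS^n\setminus U$. As $f>0$, the first assertion follows.

Let $X\in\Omega$, and suppose that the closed convex cone $N=\{x:u(x)=\inn{X}{x}\}$ meets $U$. We claim that $N$ is a ray. Since $\Omega$ has interior points, $N$ contains no line, so it is the convex hull of its extreme rays \cite[Section 1.4]{Sch14}. As $u$ is linear on $N$, one of these rays is spanned by a unit vector $z\in U$. Then $0$ is an extreme point of the convex set where $w^z$ touches its supporting function $y\mapsto\inn{X}{z+y}$. By \eqref{eq:chart} and Theorem \ref{thm:Caf}(i), applied in a small ball about $0$, this set is $\{0\}$. Thus $N$ meets $z+z^\perp$ only at $z$, which proves the claim.

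Consequently, for every $z\in U\cap\bS^n$, the function $w^z$ is strictly convex near $0$. The right-hand side of \eqref{eq:chart} is Lipschitz near $0$, so Theorem \ref{thm:Caf}(ii) and Schauder theory show that $w^z$ is smooth there. By homogeneity, $u\in C^\infty(U)$ and $D^2u(z)z=0$. Finally, \eqref{eq:radii} is \eqref{eq:chart} at $y=0$, and it shows that the nonnegative numbers $r_i$ are positive.
\end{proof}

\section{Linearized equations}\label{sec:lin}

Fix an interior point $X_0$ of $\Omega$, a number $\e\in(0,1]$ and a unit vector $e\in\R^{n+1}$. Define
\[
v(x)=u(x)+\e\inn{X_0}{x},\qquad \phi=\tfrac12v^2,\qquad V=\{v>0\}.
\]
Since $\inn{X_0}{x}<u(x)$ for $x\neq0$, we have
\begin{equation}\label{eq:v<2u}
v<(1+\e)u\le 2u\quad\text{on }\R^{n+1}\setminus\{0\}.
\end{equation}
In particular, the set $\{v\ge0\}\setminus\{0\}$ is contained in $U$, where $v$ is smooth and $D^2v=D^2u$. The function $v$ is $1$-homogeneous, so in $U$ we have
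\begin{equation}\label{eq:Euler}
x^iv_i=v,\qquad x^iv_{ij}=0,\qquad \phi_{ij}=vv_{ij}+v_iv_j .
\end{equation}

\begin{lemma}\label{lem:det}
In $V$ the matrix $D^2\phi$ is positive definite, and
\begin{equation}\label{eq:G}
\log\det D^2\phi=G:=(n+2)\log v-(1-p)\log u+g .
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:G} are $0$-homogeneous, so we may work at a point $x\in V\cap\bS^n$. Choose orthonormal coordinates in which $x$ is the last basis vector. By \eqref{eq:Euler}, the last row and column of $D^2v$ vanish, $v_{n+1}=v$, and the last row of $D^2\phi$ is $vDv$. For each $i\le n$, subtract $v_i/v$ times the last row of $D^2\phi$ from the $i$th row. The result is block triangular, with diagonal blocks $(vv_{ij})_{i,j\le n}$ and $v^2$. Hence, by \eqref{eq:radii},
\[
\det D^2\phi=v^{n+2}r_1\cdots r_n=v^{n+2}fu^{p-1}>0 .
\]
Since $D^2\phi\ge0$ by \eqref{eq:Euler}, the lemma follows.
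\end{proof}

Let $(\phi^{ij})$ be the inverse of $D^2\phi$, and let $\cL=\phi^{ij}\partial_i\partial_j$ be the linearized operator of \eqref{eq:G}.

\begin{lemma}\label{lem:lin}
The following hold in $V$:
\begin{enumerate}[\normalfont(i)]
\item $\cL\phi_e=G_e$ and $\cL\phi_{ee}\ge G_{ee}$,
\item $v^2\cL(v_e^2)=2vv_{ee}+2v_e(vG_e-nv_e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiating \eqref{eq:G} once and twice in the direction $e$ gives $\cL\phi_e=G_e$ and
\[
\cL\phi_{ee}=G_{ee}+\phi^{ik}\phi^{jl}\phi_{ije}\phi_{kle}\ge G_{ee}.
\]

(ii) By \eqref{eq:Euler} we have $\phi_{ij}x^j=vv_i$, that is, $\phi^{ij}v_j=x^i/v$. Using \eqref{eq:Euler} again,
\[
\phi^{ij}v_iv_j=1,\qquad \phi^{ij}v_{ie}v_j=0 .
\]
These two identities give
\begin{align*}
v\,\cL v&=\phi^{ij}(\phi_{ij}-v_iv_j)=n,\\
v\,\phi^{ij}v_{ie}v_{je}&=\phi^{ij}v_{ie}(\phi_{je}-v_jv_e)=v_{ee},\\
vG_e&=v\,\cL(vv_e)=v^2\cL v_e+v_e\,v\cL v=v^2\cL v_e+nv_e .
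\end{align*}
Substituting the last two lines into $v^2\cL(v_e^2)=2v^2\phi^{ij}v_{ie}v_{je}+2v_e\,v^2\cL v_e$ proves (ii).
\end{proof}

\section{Principal radius bound}\label{sec:radius}

We keep the notation of Section \ref{sec:lin} and consider, in $U$, the smooth $0$-homogeneous function
\[
W=\phi_{ee}+(1-p)v_e^2=vv_{ee}+(2-p)v_e^2 .
\]
All constants below are independent of $\e$, $e$ and $X_0$.

\begin{lemma}\label{lem:W}
On $V\cap\bS^n$ we have $v^2\cL W\ge(n+2)vv_{ee}-CR^2$.
\end{lemma}

\begin{proof}
Put $\theta=v/u$. On $V\cap\bS^n$ we have $0<\theta<2$ by \eqref{eq:v<2u}, and also
\[
0<v\le 2R,\qquad |u_e|\le R,\qquad |v_e|\le 2R,\qquad u_{ee}=v_{ee}\ge0 .
\]
The definition of $G$ gives
\begin{align*}
vG_e&=(n+2)v_e-(1-p)\theta u_e+vg_e,\\
v^2G_{ee}&=\big(n+2-(1-p)\theta\big)vv_{ee}-(n+2)v_e^2+(1-p)\theta^2u_e^2+v^2g_{ee}.
\end{align*}
In particular $|vG_e|\le CR$, and Lemma \ref{lem:lin} yields
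\begin{align*}
v^2\cL\phi_{ee}&\ge\big(n+2-2(1-p)\big)vv_{ee}-CR^2,\\
v^2\cL(v_e^2)&\ge 2vv_{ee}-CR^2 .
\end{align*}
Adding $1-p$ times the second inequality to the first proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
By \eqref{eq:v<2u}, the compact set $\{v\ge0\}\cap\bS^n$ lies in $U$. Hence $W$ attains its maximum over this set at some point $x_0$. We claim that
\[
vv_{ee}\le CR^2\quad\text{at }x_0 .
\]
This is trivial if $v(x_0)=0$. If $v(x_0)>0$, then by homogeneity $x_0$ is a maximum point of $W$ in the open set $V\subset\R^{n+1}$. Thus $\cL W(x_0)\le0$, and the claim follows from Lemma \ref{lem:W}.

Since $|v_e|\le2R$, we conclude that
\[
v\,u_{ee}\le W\le W(x_0)\le C_0R^2\quad\text{in }V .
\]
Any given point of $U$ belongs to $V$ for all small $\e$. Letting $\e\to0$ gives $uu_{ee}\le C_0R^2$ in $U$. As the unit vector $e$ was arbitrary, the proof is complete.
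\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The hypothesis $p\le2-n$ is used only in the first step below.

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $U\cap\bS^n$, Theorem \ref{thm:radius} gives $r_i\le C_0R^2/u$ for every $i$. We apply this to $n-1$ of the factors in \eqref{eq:radii}. Since $n+p-2\le0$ and $u\le R$, the remaining factor satisfies
\[
r_j\ge fu^{p-1}\Big(\frac{u}{C_0R^2}\Big)^{n-1}
=\frac{fu^{n+p-2}}{(C_0R^2)^{n-1}}
\ge \frac{\min_{\bS^n}f}{C_0^{n-1}R^{n-p}}=:\rho .
\]
At $x\in\bS^n$, the matrix $D^2|x|$ is the orthogonal projection onto $x^\perp$. By homogeneity, we therefore have $D^2u\ge\rho D^2|x|$ in $U$.

\bigskip

This inequality extends across $\{u=0\}$. Indeed, since $u$ is convex, the distribution $\partial_e^2u$ is a nonnegative measure on $\R^{n+1}$ for each $e$, and so it dominates its restriction to $U$. The set $U$ has full measure by Lemma \ref{lem:smooth}, and $|x|\in W^{2,1}_{\mathrm{loc}}(\R^{n+1})$. Hence $\partial_e^2u\ge\rho\,\partial_e^2|x|$ as distributions on $\R^{n+1}$. The $1$-homogeneous function $u-\rho|x|$ is thus convex, so it is the support function of a compact convex set $\Omega'$. In other words,
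\[
\Omega=\Omega'+\rho\overline{B_1}.
\]

Let $X\in\Sigma$, and let $\nu$ be any outer unit normal of $\Omega$ at $X$. Write $X=Y+\rho b$ with $Y\in\Omega'$ and $|b|\le1$. Since $X$ maximizes $\inn{\cdot}{\nu}$ over $\Omega$, we have $b=\nu$, and $Y$ maximizes $\inn{\cdot}{\nu}$ over $\Omega'$. If $\tilde X=\tilde Y+\rho\tilde\nu$ is a second such decomposition, it follows that $\inn{Y-\tilde Y}{\nu-\tilde\nu}\ge0$. Therefore
\[
\rho|\nu-\tilde\nu|^2\le\inn{X-\tilde X}{\nu-\tilde\nu}\le|X-\tilde X|\,|\nu-\tilde\nu| .
\]
So the Gauss map of the convex hypersurface $\Sigma$ is single-valued and $\rho^{-1}$-Lipschitz. Hence $\Sigma$ is of class $C^{1,1}$, and its principal curvatures, which exist almost everywhere, are at most $\rho^{-1}$. This is \eqref{eq:bound} with $C=C_0^{n-1}$.
\end{proof}

\end{document}
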